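# Van Benthem–Rosen theorems for modal description logics: the optimal bound and a finite-model dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wild and Schröder showed that S5-modalized $\mathcal{ALC}$ with local roles is the bisimulation-invariant fragment of S5-modal first-order logic. Their translation turns a formula of rank $q$ into a concept of rank $2\cdot3^q+1$. We prove the theorem for full two-sorted first-order logic, also over finite models, with the optimal bound $2^q-1$. We then consider all 32 combinations of inverse roles, counting, modalized roles, the global modality and the universal role. Over finite models, the characterization holds for exactly ten of them. We also characterize full $S5_{\mathcal{ALC}}$, and $K_{\mathcal{ALC}}$ with local roles, with optimal depth bounds.

## 1. Setting

Fix a finite signature with at least one concept name and one role name. An *interpretation* $\mathcal I$ consists of nonempty sets $W$ of worlds and $\Delta$ of individuals, with sets $A^w\subseteq\Delta$ and relations $r^w\subseteq\Delta^2$ for $w\in W$. It is finite if $W$ and $\Delta$ are. Its *points* are the pairs $(w,d)$.

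The two-sorted first-order language $\mathcal{SL}$ has atoms $A(v,x)$, $r(v,x,y)$ and equality on both sorts. Formulas $\varphi(v,x)$ are evaluated at points. The *individual rank* of a formula is its quantifier rank counting only individual quantifiers; the *world rank* is defined likewise. The modal first-order logic $S5_{FOL}$ is the fragment with a single world variable $v$, where $\Box$ means $\forall v$.

The concepts of $L_\emptyset=S5^{loc}_{\mathcal{ALC}}$ are
$$C::=A\mid\neg C\mid C\sqcap C\mid\Diamond C\mid\exists R.C,$$
where $R$ is a role name. The operator $\Diamond$ changes the world arbitrarily and keeps the individual. The operator $\exists R$ follows $R$ in the current world. The logic $L_X$ adds a set $X$ of the following features.

| Feature | Addition |
|---|---|
| $\mathsf I$ | inverse roles $r^-$ |
| $\mathsf Q$ | number restrictions $\ge m\,R.C$, for $m\ge1$ and $R\neq u$ |
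| $\mathsf M$ | modalized roles $\Box s=\bigcap_w s^w$ and $\Diamond s=\bigcup_w s^w$, for $s$ a role name or an available inverse |
| $\mathsf G$ | the global modality "$C$ holds at some point", which expresses TBoxes |
| $\mathsf U$ | the universal role $u$, with $u^w=\Delta^2$ |

We write sets of features as words. Thus $L_{\mathsf M}$ is full $S5_{\mathcal{ALC}}$ [4], and $L_{\mathsf{IQM}}$ is the description logic of change of [1]. The *rank* of a concept is the nesting depth of $\Diamond$ and role restrictions. Its *role depth* counts only role restrictions.

Concepts also make sense in *Kripke structures*. These have a set of points, a subset for each concept name, a relation for each role, and an equivalence relation $\sim$ interpreting $\Diamond$. Inverse roles denote converse relations. An interpretation is a Kripke structure whose $\sim$-classes are the sets $W\times\{d\}$.

An *$X$-bisimulation* is a relation $Z$ between points that respects concept names and has the back-and-forth property for $\sim$ and every role of $L_X$. There are two further requirements.

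- If $\mathsf G\in X$, then $Z$ is total and surjective.
- If $\mathsf Q\in X$, $pZp'$ and $R\ne u$, then $Z$ contains an injection from any given finite set of $R$-successors of $p$ into the $R$-successors of $p'$, and conversely.

An *$X$-morphism* is a map whose graph is an $X$-bisimulation. A formula is *$X$-invariant* if it agrees on $X$-bisimilar points. Every $L_X$-concept translates into an $X$-invariant $S5_{FOL}$-formula, and $X$-invariance implies $Y$-invariance for $Y\supseteq X$. "Over finite interpretations" restricts both invariance and equivalence to finite interpretations.

## 2. Previous results and new results

In one dimension, modal logic is the bisimulation-invariant fragment of first-order logic (van Benthem [2]), also over finite structures (Rosen [10]). Otto obtained the optimal depth bound $2^q-1$ [7], and finite versions for inverse and global modalities [8] and for counting [9]. Dawar and Otto [3] treat special frame classes. Lutz, Piro and Wolter [6] characterize ordinary TBoxes.

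For the two-dimensional logics above, the best result I know is that of Wild and Schröder [12]:

> Over finite and over all interpretations, an $\emptyset$-invariant $S5_{FOL}$-formula of rank $q$ is equivalent to an $L_\emptyset$-concept of rank at most $2\cdot3^q+1$.

Using a compactness-based theorem of Sturm and Wolter [11], they extend this to $\mathcal{SL}$ over unrestricted interpretations, without a rank bound. They leave open the finite case for $\mathcal{SL}$, full $S5_{\mathcal{ALC}}$, and $K_{\mathcal{ALC}}$. Kurucz, Wolter and Zakharyaschev [5] study bisimulations for $L_{\mathsf U}$ in connection with interpolation.

We prove the following.

**Theorem A (optimal bound).** Over finite and over all interpretations, every $\emptyset$-invariant $\mathcal{SL}$-formula of quantifier rank $q$ is equivalent to an $L_\emptyset$-concept of rank at most $2^q-1$. The bound is optimal for every $q$, already for $S5_{FOL}$.

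**Theorem B (dichotomy).** For $X\subseteq\mathsf{IQMGU}$, the following are equivalent.

1. Over finite interpretations, every $X$-invariant $\mathcal{SL}$-formula is equivalent to an $L_X$-concept.
2. The same holds for $S5_{FOL}$-formulas.
3. $X\subseteq\mathsf{IQG}$ or $X\subseteq\mathsf{IM}$.

The minimal obstructions are therefore $\mathsf U$, $\mathsf{MQ}$ and $\mathsf{MG}$. The theorem of [12] gives statement 2 for $X=\emptyset$.

**Theorem C (modalized roles, and K).** Let $\varphi$ have individual rank $n$ and world rank $m$.

(a) Let $X\subseteq\mathsf M$. Over finite and over all interpretations, if $\varphi$ is $X$-invariant, it is equivalent to an $L_X$-concept of role depth at most $2^n-1$. Over finite interpretations this also holds for $X=\mathsf{IM}$.

(b) Give the worlds an arbitrary accessibility relation, available in $\mathcal{SL}$ and used for $\Diamond$ and in bisimulations. Over finite and over all such interpretations, an invariant $\varphi$ is equivalent to a $K_{\mathcal{ALC}}$-concept with local roles, of role depth at most $2^n-1$ and $\Diamond$-depth at most $2^m-1$.

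Each of these bounds is optimal.

## 3. Tools

### Types and basic operations

Let $\mathsf G,\mathsf U\notin X$. If $\mathsf Q\in X$, fix a bound $c$ on the numbers in concepts. The *$k$-type* $\mathrm{tp}_k(p)$ is the set of concepts of role depth at most $k$ true at $p$.

The *local data* of $p$ are its concept names and, if $k\ge1$, the $(k-1)$-types of its successors under each role, counted up to $c$ if $\mathsf Q\in X$. The $k$-type is determined by the local data of $p$ together with the set of local data on its $\sim$-class. Hence there are finitely many $k$-types, each defined by a concept of role depth at most $k$. The $k$-type of a point determines the set of $k$-types on its class.

The *global $k$-type* of $p$ is $\mathrm{tp}_k(p)$ together with the set of $k$-types realized in the structure. A property is definable at role depth $k$ in $L_X$ iff it depends only on the $k$-type. It is definable at role depth $k$ in $L_{X\cup\mathsf G}$ iff it depends only on the global $k$-type.

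The *pullback* of an interpretation along a surjection $f:V\to W$ has worlds $V$, with $v$ behaving like $f(v)$. This preserves $X$-bisimilarity for every $X$. *Doubling the worlds* means pulling back to $W\times\{0,1\}$. Interpretations with the same worlds have a *disjoint union*, formed on individuals. It preserves $X$-bisimilarity when $\mathsf G,\mathsf U\notin X$.

### Locality

Consider structures with unary and binary relations. Distances are taken in the Gaifman graph. Balls are induced substructures with a distinguished centre.

Fix $q$ and put $\ell=2^q-1$. Call two elements *alike* if Duplicator wins the $q$-round Ehrenfeucht–Fraïssé game on their $\ell$-balls while preserving distances between pebbles, measured in the balls. The centres count as pebbled.

The first part of the next lemma is Otto's cluster argument [7]. The second part is needed for Theorem A.

**Lemma 1.** Suppose $a\in\mathfrak A$ and $b\in\mathfrak B$ are alike, and every element of either structure is alike to an element of the other. Then Duplicator wins the $q$-round game from $(a,b)$ on $q+1$ disjoint copies of $\mathfrak A$ and of $\mathfrak B$.

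If the hypotheses hold with "have isomorphic $\ell$-balls" in place of "are alike", she also wins the *extended game*. In this game Spoiler, having chosen $y$, may in the same round pebble further elements $y'$, provided that $y$, $y'$ and some earlier pebble are pairwise adjacent.

*Proof.* Duplicator groups the pebbles into clusters. Each cluster has a pair of alike centres and follows the corresponding strategy. After round $i$ she ensures, in both structures, that

- distinct clusters are more than $2^{q-i}$ apart, and
- each pebble is within $2^q-2^{q-i}$ of its centre.

Suppose Spoiler's move in round $i$ is within $2^{q-i}$ of an earlier pebble. This happens for at most one cluster, and the connecting path lies in that cluster's ball. Duplicator replies by the cluster's strategy, so her reply is within $2^{q-i}$ of the corresponding pebble. Otherwise she starts a new cluster, answering with an alike element in an unused copy. The triangle inequality preserves both conditions. At the end, distinct clusters are disjoint and nonadjacent, so she wins.

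In the extended game she uses the isomorphisms as strategies. An additional element $y'$ is within distance $1\le2^{q-i}$ of an earlier pebble in the cluster that $y$ joins. So $y'$ joins that cluster too, and the same estimates apply. ∎

The *flattening* $\mathcal I^\flat$ is the structure on $\Delta$ with a separate predicate for each $A^w$ and each $r^w$. Its distance is the one used in [12].

**Lemma 2.** Let $\mathsf G,\mathsf U\notin X$, and let $\varphi$ be $X$-invariant of individual rank $n$. Suppose $\mathcal I,\mathcal J$ have the same worlds, and the $(2^n-1)$-balls of $d$ in $\mathcal I^\flat$ and of $e$ in $\mathcal J^\flat$ are isomorphic. Then $\varphi$ agrees at $(w,d)$ and $(w,e)$ for every $w$. This holds over finite and over all interpretations.

*Proof.* Fix $W$ and $w$, and expand the world quantifiers into possibly infinite conjunctions and disjunctions. The result is a formula of quantifier rank at most $n$ over flattenings, for which the $n$-round game is sound. Apply Lemma 1 with $\mathfrak A=\mathfrak B=(\mathcal I\uplus\mathcal J)^\flat$, and use invariance under disjoint unions. ∎

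## 4. The swap interpretation and Theorem A

Let $K$ be a Kripke structure for $L_\emptyset$. Define an interpretation $\mathrm{Sw}(K)$ as follows. Its individuals are the points of $K$. Its worlds are the identity and all transpositions $(a\,b)$ with $a\sim b$. For a world $\tau$, put
$$A^\tau=\{a:\tau a\in A\},\qquad r^\tau=\{(a,b):(\tau a,\tau b)\in r\}.$$
Rearranging types across worlds is familiar from quasimodel constructions [4]. What matters here is that transpositions suffice, so a world is described by two neighbouring points.

The map $(\tau,a)\mapsto\tau a$ preserves concept names, is an isomorphism of the role structure in each world, and sends the points of the individual $a$ onto the class of $a$. It is therefore an $\mathsf{IQG}$-morphism. Also, $\mathrm{Sw}(K)$ is finite if $K$ is.

For $X\subseteq\mathsf{IQG}$ and $X$-invariant $\varphi$, define
$$\Phi(K,a)\iff\mathrm{Sw}(K)\models\varphi(\mathrm{id},a).$$
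Then $\Phi$ is $X$-invariant on Kripke structures and agrees with $\varphi$ on interpretations. In the finite case, all structures are taken to be finite.

**Proof of Theorem A.** Let $\varphi$ be $\emptyset$-invariant of quantifier rank $q$, and put $\ell=2^q-1$. In Kripke structures, count $\sim$ as an edge relation.

*Step 1: $\Phi(K,a)$ depends only on the $\ell$-ball of $a$.*

Let $(K,a)$ and $(K',a')$ have isomorphic $\ell$-balls. Let $N$ consist of $q+1$ copies of $K\uplus K'$. Form $N^+$ by adding each transposition $(b\,c)$ with $b\sim c$ as a new, marked element, joined to $b$ and $c$ by a new relation.

Distances between old elements do not change. The element $(b\,c)$ lies in the $\ell$-ball of $a$ iff $b$ or $c$ is within $\ell-1$ of $a$, and then both lie in the ball. So $a$ and $a'$ still have isomorphic $\ell$-balls in $N^+$. By Lemma 1, Duplicator wins the extended game on $N^+$ from $(a,a')$.

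She uses this strategy in the two-sorted game on $\mathrm{Sw}(N)$ from $(\mathrm{id},a)$ and $(\mathrm{id},a')$. She answers $\mathrm{id}$ by $\mathrm{id}$ and treats every other move as a move in $N^+$. Whenever an individual $b$ and a world $(b\,c)$ have both been played, she has Spoiler pebble $c$ too, in the round in which the later of the two is played. This is legal because $b$, $c$ and $(b\,c)$ are pairwise adjacent.

The resulting partial isomorphism $f$ satisfies $f(\tau b)=f(\tau)f(b)$ for all played worlds $\tau$ and individuals $b$. It therefore preserves all $\mathcal{SL}$-atoms. Hence $\Phi(N,a)\Leftrightarrow\Phi(N,a')$, and invariance gives $\Phi(K,a)\Leftrightarrow\Phi(K',a')$.

*Step 2: unravelling.*

Consider paths from $a$ whose steps are labelled by role names or by $\sim$, with no two consecutive $\sim$-steps. A path has the concept names of its endpoint and is $r$-related to its extensions by one $r$-step. A path not ending in a $\sim$-step forms a class with its extensions by one $\sim$-step. Let $P(K,a)$ be the substructure of paths of length at most $\ell$.

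Extend $P(K,a)$ by the paths of length $\ell+1$ ending in a $\sim$-step, and by a copy of $K$. Give each path of length at least $\ell$ the role successors of its endpoint in that copy. The endpoint map from this extension to $K$ is a morphism, and the $\ell$-ball of the root is $P(K,a)$. By Step 1, $\Phi$ agrees at $(K,a)$ and at the root of $P(K,a)$.

Suppose $a$ and $a'$ satisfy the same concepts of rank at most $\ell$. Relate two paths if they have the same sequence of labels and, for each $i$, their $i$-th points satisfy the same concepts of rank at most $\ell-i$. There are finitely many concepts of each rank up to equivalence, so any extension of one of two related paths can be matched, up to length $\ell$. Prefixes of related paths are related. This gives the back-and-forth conditions for roles and for $\sim$.

Thus the roots of $P(K,a)$ and $P(K',a')$ are bisimilar. So $\varphi$ depends only on the concepts of rank at most $\ell$, and is a Boolean combination of them.

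*Step 3: optimality.*

We use Otto's example [7] in an exact-distance form. Suppressing the world variable, put
$$\rho_0(x,y)=r(x,y),\qquad\rho_{i+1}(x,y)=\exists z\,(\rho_i(x,z)\wedge\rho_i(z,y)),$$
$$\varphi_0(x)=A(x),\qquad\varphi_{i+1}(x)=\exists y\,(\rho_i(x,y)\wedge\varphi_i(y)).$$
Then $\varphi_q$ has rank $q$ and expresses $(\exists r.)^{2^q-1}A$. Take a one-world interpretation consisting of a path of length $2^q-1$. At its start, no concept of smaller role depth, without $\mathsf G$ or $\mathsf U$, detects whether the end lies in $A$. ∎

## 5. The positive cases $X\subseteq\mathsf{IQG}$

All structures in this section are finite. Let $\varphi$ be $X$-invariant. We first express $\varphi$ in $L_{\mathsf{IQG}}$. We then remove $\mathsf I$, $\mathsf G$ and $\mathsf Q$, in that order, whenever they are not in $X$.

### 5.1 Expressibility in $L_{\mathsf{IQG}}$

Encode a Kripke structure $K$ as $K^h$ by replacing $\sim$ with one marked *hub* per class and an edge from each point to its hub. A world of $\mathrm{Sw}(K)$ can be represented by two points with the same hub, with equal points representing the identity. Equality of worlds and the relation $\tau a=b$ are then first-order definable. So a first-order formula $\psi$ defines $\Phi$ on the structures $K^h$.

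Let $q$ be the quantifier rank of $\psi$, and put $\ell=2^q-1$ and $c=q+1$. We show that $\Phi$ depends only on the global $\ell$-type for $\mathsf{IQ}$ with numbers up to $c$. Let $(K,a)$ and $(K',a')$ have the same such type. Modify both in two steps.

First, take $c$ disjoint copies and merge corresponding classes. Every type occurring in a class now occurs there at least $c$ times.

Second, pass to a cover of the hub structure with no cycles of length at most $2\ell+1$, counting loops and parallel edges as cycles (cf. [8]). Free groups are residually finite, so there is a finite group with a generator $\gamma_\epsilon$ for each labelled edge $\epsilon$ in which no nonempty reduced word of length at most $2\ell+1$ is trivial. Take the product of the structure with this group, lifting $\epsilon:b\to b'$ to the edges $(b,\gamma)\to(b',\gamma\gamma_\epsilon)$. The projection is bijective on the incoming and on the outgoing edges of each element. So the cover is again a hub structure, and the projection is bijective on each class.

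Both steps preserve $\mathsf{IQG}$-bisimilarity. Define the $k$-type of a hub to be the set of $k$-types of its points. For $k\geq1$, elements with equal $k$-types now have equally many neighbours, up to $c$, for each relation, direction and $(k-1)$-type. For hubs, each of these numbers is $0$ or at least $c$.

Elements with equal $\ell$-types are alike. Indeed, their $\ell$-balls are trees. Duplicator maintains an isomorphism between the subtrees spanned by the centres and pebbles, matching nodes at depth $i$ with equal $(\ell-i)$-types. These subtrees have degree at most $q<c$, so she can always extend the isomorphism edge by edge.

The two hub structures realize the same $\ell$-types. Lemma 1 and invariance under taking disjoint copies give $\Phi(K,a)\Leftrightarrow\Phi(K',a')$.

### 5.2 Removing inverses

Assume $\mathsf I\notin X$. Let $\varphi$ be equivalent to $C\in L_{\mathsf{IQG}}$, with role depth at most $k$ and numbers at most $c$, where $k,c\ge1$. We show that $\varphi$ depends only on the global $3k$-type for $\mathsf Q$. The idea of controlling the past of a point comes from [8].

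Double the worlds of $\mathcal I$, so each world has a twin. A *step* is a tuple $(d,r,w,e)$ with $(d,e)\in r^w$. A *walk* is a starting individual followed by consecutive steps, possibly in different worlds.

Define $\mathcal I^\#$ over the same worlds. Its individuals are the walks of length less than $2k$, with those of length less than $k$ taken in $c$ copies. A walk has the concept names of its endpoint. For each step $\epsilon=(d,r,w,e)$ leaving the endpoint of $\pi$, put an $r$-edge in world $w$ from $\pi$ to $\pi\epsilon$. If $|\pi\epsilon|<k$, stay in the same copy. If $|\pi\epsilon|=2k$, use its suffix of length $k$ instead.

The endpoint map $\mathcal I^\#\to\mathcal I$ is a $\mathsf{QG}$-morphism.

For $m\le k$, the *$m$-profile* of $(w,\pi)$ consists of the following, where types are $\mathsf Q$-types in $\mathcal I$:

- the residue $|\pi|\bmod k$;
- the $m$-type of the endpoint at $w$;
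- a list of the last $\min(m,|\pi|)$ steps. For a step $(d,r,w',e)$ it records $r$, $\mathrm{tp}_m(w',d)$, $\mathrm{tp}_m(w',e)$, and a bit saying whether $w'$ is the world of the next step. For the last step, the bit says whether $w'=w$.

**Claim.** The $m$-profile determines the $m$-type for $\mathsf{IQ}$ in $\mathcal I^\#$, uniformly in $\mathcal I$.

We use induction on $m$. The profile determines the concept names. It also determines the following three things, the last two for $m\ge1$.

*The set of $m$-profiles on the class.* Only the endpoint type and the last bit vary. If the bit is $1$, the endpoint type is the one recorded in the last step. If the bit is $0$, every type on the endpoint's class occurs, because worlds have twins. If the list is empty, every such type occurs too.

*The numbers of $r$-successors with each $(m-1)$-profile, up to $c$.* A successor's $(m-1)$-profile is determined by the given profile and its own endpoint's $(m-1)$-type. The given endpoint $m$-type counts these types.

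*The same numbers for $r$-predecessors.* Predecessors exist iff the list is nonempty, its last role is $r$, and its last bit is $1$. There are then at least $c$ of them if $|\pi|\equiv0\pmod k$, and exactly one otherwise. All have the same $(m-1)$-profile, obtained by deleting the last step, lowering the type depth, and subtracting one from the residue. When $|\pi|=k$, this uses $m-1\le k-1$.

By induction, the profile determines the local data of the point and the set of local data on its class. This proves the claim.

Now suppose $\mathcal I$ and $\mathcal J$ realize the same $3k$-types for $\mathsf Q$. Any walk of length less than $2k$, together with a final world, can be copied from one to the other. Each step costs one level of type depth, changes of world cost none, and twins let us reproduce the bits. So $\mathcal I^\#$ and $\mathcal J^\#$ realize the same $k$-profiles. Empty walks at points of equal $3k$-type also have equal $k$-profiles. By the claim, $C$ agrees at these empty walks, so $\varphi$ agrees at the original points.

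### 5.3 Removing the global modality

Assume $\mathsf G\notin X$ and $\varphi\equiv C\in L_{Y\cup\mathsf G}$, where $X\subseteq Y\subseteq\mathsf{IQ}$. Let $k$ and $c$ bound the role depth and numbers of $C$. Take points of $\mathcal I$ and $\mathcal J$ with the same $k$-type for $Y$. Pull both interpretations back to the product of their world sets, and form the disjoint union. There the two points have the same global $k$-type, so they agree on $C$. By invariance, the original points agree on $\varphi$. Hence $\varphi$ is definable in $L_Y$.

### 5.4 Removing counting

Assume $\mathsf Q\notin X$ and $\varphi\equiv C$, with numbers at most $c$. Replace each individual by $c$ copies, and each edge by all edges between the corresponding copies. This preserves $X$-bisimilarity. Copies are exchanged by automorphisms, so $\ge m\,R.D$ and $\exists R.D$ now agree for $1\le m\le c$. Thus $\varphi$ is equivalent to $C$ with every number restriction replaced by an existential restriction.

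This proves statement 1 of Theorem B for all $X\subseteq\mathsf{IQG}$. ∎

## 6. Proof of Theorem C

Put $\ell=2^n-1$. All the lower bounds follow from Step 3 of Section 4, applied to roles or to the accessibility relation.

### 6.1 Without inverses

Let $X\subseteq\mathsf M$. Define $F(\mathcal I,d)$ over the worlds of $\mathcal I$. Its individuals are all sequences $d_0\dots d_j$ with $d_0=d$ and $j\le\ell$. A sequence has the concept names of its last entry. Put $(\sigma,\sigma e)\in r^w$ iff $(\mathrm{last}(\sigma),e)\in r^w$.

Add a copy of $\mathcal I$, and join the sequences with $j=\ell$ to its individuals by the same rule. This extension has an $\mathsf M$-morphism to $\mathcal I$, and the root has the same flat $\ell$-ball as in $F(\mathcal I,d)$. By Lemma 2, passing from $\mathcal I$ to $F(\mathcal I,d)$ preserves $\varphi$ at the root. Both constructions preserve finiteness.

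Suppose $(w,d)$ in $\mathcal I$ and $(w',e)$ in $\mathcal J$ have the same $\ell$-type. Relate points at equal depth $j$ in $F(\mathcal I,d)$ and $F(\mathcal J,e)$ if their projections have the same $(\ell-j)$-type. This is an $X$-bisimulation: world moves cost no type depth, role moves cost one level, and at depth $\ell$ there are no role moves. So $\varphi$ depends only on the $\ell$-type.

For (b), Lemma 2 and the construction $F$ apply with the accessibility relation held fixed. They also apply with the sorts exchanged. For fixed $\Delta$, view an interpretation as a structure on $W$, with the accessibility relation and a unary predicate for each fact $d\in A^w$ or $(d,e)\in r^w$. Disjoint unions and partial unravellings of these structures preserve bisimilarity.

We may therefore unravel and truncate in both dimensions, at world depth $2^m-1$ and individual depth $2^n-1$. Relate points of equal depths $(i,j)$ if their projections agree on all concepts of $\Diamond$-depth at most $2^m-1-i$ and role depth at most $2^n-1-j$. There are finitely many such concepts up to equivalence, so this is a bisimulation. This proves (b).

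### 6.2 With inverses

Let $X=\mathsf{IM}$, and let all structures be finite. The preceding argument fails here, because a play can go down an edge, change world, and return. Instead we reduce the locality radius one layer at a time.

For $s$ a role name or an inverse, an *edge* $(d,s,S,e)$ has the nonempty *support* $S=\{w:(d,e)\in s^w\}$. It is *rigid* if $S=W$. Every interpretation is $\mathsf{IM}$-bisimilar to a loop-free one: use $\Delta\times\{0,1\}$ and let every edge flip the bit.

A *folding* is a surjection of Kripke structures that respects concept names, maps each class onto a class, and maps each role relation onto the corresponding relation. The first lemma is the usual filtration lemma.

**Lemma 3.** A folding $h$ that identifies only points of equal $k$-type preserves $k$-types.

*Proof.* Use induction on concepts of role depth at most $k$. If $h(p)$ satisfies $\exists R.C$, then some $p'$ with $h(p')=h(p)$ has an $R$-successor satisfying $C$. Since $p$ and $p'$ have the same $k$-type, $p$ satisfies $\exists R.C$. The converse and the other cases are immediate. ∎

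**Lemma 4.** Let $h:\mathcal H\to K$ be a folding of a finite interpretation that sends distinct individuals to distinct classes. Then some finite loop-free interpretation has an $\mathsf{IM}$-morphism onto $K$.

*Proof.* For an individual $t$ and a permutation $\pi$ of the worlds, let $t_\pi$ be the function $w\mapsto h(\pi w,t)$. Take these functions as the vertices of a multigraph. For every edge $(t,r,S,t')$ with $r$ a role name, and every $\pi$, add an $r$-edge from $t_\pi$ to $t'_\pi$ with support $\pi^{-1}S$.

Number these edges $1,\dots,N$. The new individuals are the pairs $(\rho,i)$ with $\rho$ a vertex and $i\in\mathbb Z_{N+1}$. Edge number $j$, from $\rho$ to $\rho'$, yields edges $(\rho,i)\to(\rho',i+j)$ with the same name and support. There are no loops, and no ordered pair receives two edges.

The map $(w,(\rho,i))\mapsto\rho(w)$ is surjective, respects concept names, preserves roles, and maps classes onto classes. For the back condition, suppose $t_\pi(w)\mathrel R p$ in $K$. This pair is the image of some $(w',t)\mathrel R(w',t')$, with the same $t$ by hypothesis. Let $\pi'$ be $\pi$ followed by the permutation exchanging $\pi w$ and $w'$. Since $h(\pi w,t)=h(w',t)$, we have $t_{\pi'}=t_\pi$. The edge between $t_{\pi'}$ and $t'_{\pi'}$ supplies the required $R$-successor at $w$. ∎

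For $0\le j\le\ell$, consider the following statement.

> $(*_j)$ Let $\mathcal I,\mathcal J$ be loop-free with the same worlds. Suppose an isomorphism between the flat $j$-balls of $d$ and $e$ preserves $(\ell-j)$-types at every world. Then $\varphi$ agrees at $(w,d)$ and $(w,e)$ for every $w$.

Here types are computed in the whole interpretations. Lemma 2 gives $(*_\ell)$.

Statement $(*_0)$ implies the theorem. Given points $(w,d)$ and $(w',e)$ of equal $\ell$-type, make both interpretations loop-free and pull them back to
$$\{(v,v'):\mathrm{tp}_\ell(v,d)=\mathrm{tp}_\ell(v',e)\}.$$
Both projections are onto, since a type determines the types on its class. Then $(*_0)$ applies.

It remains to derive $(*_j)$ from $(*_{j+1})$. Put $k=\ell-j-1$, and take $\mathcal I,\mathcal J$ as in $(*_j)$. Identify the two $j$-balls with one ball $T$, centred at $d$. Double the worlds, so that $W=W_0\uplus W_1$ and every support meets both halves.

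*Step 1: normalize the next layer.*

Build $\mathcal I'$ from $T$ as follows. Take each $t$ at distance exactly $j$ from $d$, each edge $(t,s,S,t')$ of $\mathcal I$, and each
$$S'\in\{S,\ S\cap W_0,\ S\cap W_1\}.$$
Add a fresh copy of $\mathcal I$ and an edge $(t,s,S',z)$, where $z$ is the copy of $t'$. Call $z$ a *port*. The natural map $\mathcal I'\to\mathcal I$ is an $\mathsf{IM}$-morphism. Build $\mathcal J'$ in the same way.

The *kind* $\kappa(z)$ of a port records $t$, $s$, whether the attaching edge is rigid, and the set $\Theta$ of $k$-types of $z$ over all worlds. For a kind $\kappa$, let $E_\kappa$ consist of all triples
$$(w,\beta,\mathrm{tp}_k(w,z)),$$
where $z$ is a port of $\mathcal I'$ of kind $\kappa$, and $\beta\in\{0,1\}$ says whether its attaching edge is present at $w$.

Each $\theta\in\Theta$ determines $\Theta$. So, for $\theta\in\Theta$, membership in $E_\kappa$ is given by the following table.

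| Kind | Triple | Belongs to $E_\kappa$ iff $(w,t)$ satisfies |
|---|---|---|
| rigid | $(w,1,\theta)$ | $\exists\Box s.\theta$ |
| rigid | $(w,0,\theta)$ | $\bot$ |
| non-rigid | $(w,1,\theta)$ | $\exists s.\theta$ |
| non-rigid | $(w,0,\theta)$ | $\exists\Diamond s.\theta$ |

For the third row use the half of the support containing $w$; for the fourth use the half lying in the $W_i$ that does not contain $w$. The $(k+1)$-types on $T$ agree in $\mathcal I$ and $\mathcal J$. Hence $\mathcal J'$ has the same kinds and the same sets $E_\kappa$.

*Step 2: construct a common quotient.*

In $\mathcal I'$, identify points of ports that have the same kind $\kappa$ and the same $k$-type $\theta$. Call the resulting point $(\kappa,\theta)$ and the resulting Kripke structure $K$. The quotient map is a folding, so it preserves $k$-types by Lemma 3.

To apply Lemma 4, define an interpretation $\mathcal H$. Its individuals are those of $\mathcal I'$, with all ports of kind $\kappa$ merged into one individual $z_\kappa$. A world of $\mathcal H$ consists of

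- a world $w\in W$;
- a triple $(w,\beta_\kappa,\theta_\kappa)\in E_\kappa$ for each kind $\kappa$;
- a world $w_z\in W$ for each port $z$, with $\mathrm{tp}_k(w_z,z)=\theta_{\kappa(z)}$.

At this world, $T$ behaves as at $w$, and the copy containing $z$ behaves as at $w_z$. The edge attaching $z_\kappa$ is present iff $\beta_\kappa=1$. The concept names of $z_\kappa$ are determined by $\theta_\kappa$.

Any single component can be prescribed and extended to such a world. This is because every kind has a triple at every $w$, and every port realizes all types of its kind. Consequently, edges inside $T$ and inside the copies keep their rigidity or non-rigidity. The edge attaching $z_\kappa$ has nonempty support and is rigid exactly when $\kappa$ is.

The natural map $\mathcal H\to K$ is thus a folding as in Lemma 4. We obtain a finite loop-free $\widehat{\mathcal H}$ with a surjective morphism $g:\widehat{\mathcal H}\to K$. For each kind, choose an individual $b_\kappa$ that $g$ maps onto the class of points $(\kappa,\theta)$.

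*Step 3: replace what lies beyond the ports.*

Form $\mathcal I^*$ and $\mathcal J^*$ from $\mathcal I'$ and $\mathcal J'$ by replacing the copy at each port $z$ with a copy of $\widehat{\mathcal H}$, using $b_{\kappa(z)}$ as the new port. Their common worlds are the tuples $(w,(v_z)_z)$, where $z$ ranges over the ports of both interpretations and
$$g(v_z,b_{\kappa(z)})=(\kappa(z),\mathrm{tp}_k(w,z)).$$
At this tuple, $T$ and the attaching edges behave as at $w$, and the copy at $z$ behaves as at $v_z$. Again every coordinate projection is onto.

Map $\mathcal I^*$ and $\mathcal J^*$ to $K$, using the coordinate $w$ on $T$ and using $g$ on the copies. Both maps are $\mathsf{IM}$-morphisms:

- Attaching edges are preserved because their triples lie in $E_\kappa$.
- The back condition holds on $T$ because every triple in $E_\kappa$ is realized by a port, on both sides.
- The back condition holds in the copies, including at the ports, because $g$ is a morphism.

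So the centres of $\mathcal I^*$ and $\mathcal J^*$ are bisimilar at every world.

Finally, compare $\mathcal I^*$ with the pullback of $\mathcal I'$ along the coordinate $w$. In both, the flat $(j+1)$-ball consists of $T$ and the ports, with the same edges. The $k$-types also agree, since they equal those of the images in $K$. Thus $(*_{j+1})$ applies. It applies in the same way to $\mathcal J^*$ and $\mathcal J'$.

The value of $\varphi$ at the centre is therefore constant along the sequence
$$\mathcal I,\quad\mathcal I',\quad\mathcal I^*,\quad\mathcal J^*,\quad\mathcal J',\quad\mathcal J.$$
This proves $(*_j)$, and with it Theorem C and the implication $3\Rightarrow1$ of Theorem B. ∎

## 7. The three obstructions

The implication $1\Rightarrow2$ of Theorem B is trivial. If statement 3 fails, then $X$ contains $\mathsf{MQ}$, or contains $\mathsf U$, or satisfies $\mathsf{MG}\subseteq X\subseteq\mathsf{IMG}$. In each case we give an $S5_{FOL}$-formula that is $X$-invariant but not $L_X$-definable over finite interpretations.

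Write $A(d)=\{w:d\in A^w\}$. The last two examples are inspired by the known fact that finite linear orders are closed under two-pebble equivalence but are not definable with two variables.

### 7.1 Modalized roles with counting

Consider
$$\forall y\,(\Diamond r(x,y)\to\Box r(x,y)).$$
In a finite interpretation, this says that $x$ has equally many $\Diamond r$-successors and $\Box r$-successors. So it is $\mathsf{MQ}$-invariant.

Given $c\geq1$, take two worlds, $c+1$ individuals, and empty concept names. In $\mathcal I$, let every role name be total in both worlds. Obtain $\mathcal J$ by deleting all loops in one world. The formula holds everywhere in $\mathcal I$ and nowhere in $\mathcal J$.

In both interpretations, every point has at least $c$ successors under every role. By induction, each $L_{\mathsf{IQMGU}}$-concept with numbers at most $c$ has the same truth value at all points of both. So no concept defines the formula.

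### 7.2 The universal role

Let $\chi$ say that the sets $A(d)$ form a chain:
$$\forall x\forall y\,\big(\Box(A(x)\to A(y))\vee\Box(A(y)\to A(x))\big).$$

In a finite interpretation, $\chi$ fails iff there is an infinite sequence of points
$$(w_0,d_0),\ (w_1,d_0),\ (w_1,d_1),\ (w_2,d_1),\ \dots$$
that alternately satisfy $A$ and $\neg A$. Two incomparable sets give a periodic such sequence. Under $\chi$, such a sequence would give $A(d_0)\subsetneq A(d_1)\subsetneq\cdots$, which is impossible.

A nonempty $\mathsf U$-bisimulation is total and surjective, and transfers these sequences. So $\chi$ is $\mathsf U$-invariant.

For undefinability, let $k\ge1$ and $W=\Delta=\{0,\dots,2k+1\}$. In $\mathcal I$, put $d\in A^w$ iff $w<d$, and leave all other symbols empty. Obtain $\mathcal J$ by adding $k$ to $A^{k+1}$. Then $\mathcal I\models\chi$, while $A(k)$ and $A(k+1)$ are incomparable in $\mathcal J$.

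On these interpretations, every concept reduces, uniformly in $k$, to one using only Boolean operations, $\Diamond$ and $\exists u$. In particular, the global modality is $\Diamond\exists u$. It therefore suffices to win the $k$-round bisimulation game from $(0,0)$ on both sides, in which each move changes one coordinate.

Put $N_i=\{k-i,\dots,k+1+i\}$. After $i$ rounds, Duplicator ensures that the two points agree on $A$, and that in each coordinate their values are equal or both lie in $N_i$. If the unchanged coordinate or Spoiler's new value lies outside $N_i$, she copies his value. Otherwise she chooses $k-i-1$ or $k+i+2$. These choices give opposite truth values for $A$, so one of them maintains the invariant. Thus no concept defines $\chi$.

### 7.3 Modalized roles with the global modality

Put $R=\Box r$ and $\mathcal F(x)=\{A(y):xRy\}$. Let $\psi$ say:

> For every $x$, the family $\mathcal F(x)$ is a chain. Whenever $xRy$, we have $\mathcal F(y)=\{B\in\mathcal F(x):B\subsetneq A(y)\}$.

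This is an $S5_{FOL}$-sentence, because inclusion between the sets $A(y)$ and $A(z)$ is expressed by $\Box(A(y)\to A(z))$.

*Invariance.* The *height* of an individual is the length of a longest $R$-path from it. Define
$$H_i=(\exists R.)^i\top\sqcap\neg(\exists R.)^{i+1}\top,$$
$$P_i=\exists R.(H_i\sqcap A)\sqcup\exists R.\exists R.(H_i\sqcap A).$$
Let $P_i^-$ be $P_i$ with $\neg A$ in place of $A$. Let $D_h$ be the conjunction of

- $H_h$;
- $\exists R.H_i$ and $\Box\neg(P_i\sqcap P_i^-)$, for all $i<h$;
- $\Box(P_i\to P_j)$ and $\Diamond(P_j\sqcap\neg P_i)$, for all $i<j<h$.

We claim that a finite interpretation satisfies $\psi$ iff every point satisfies some $D_h$. The latter condition is plainly $\mathsf{MG}$-invariant.

Suppose $\psi$ holds, and write $\mathcal F(x)=\{B_0\subsetneq\dots\subsetneq B_{h-1}\}$. A successor $y$ with $A(y)=B_i$ has $\mathcal F(y)=\{B_0,\dots,B_{i-1}\}$. By induction on $h$, the height of $x$ is $h$, and it has successors of every smaller height. Every individual of height $i$ reachable from $x$ in one or two steps has $A$-set $B_i$. Hence $x$ satisfies $D_h$ at every world.

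Conversely, suppose every point satisfies some $D_h$, and let $x$ have height $h$. For $i<h$, all individuals of height $i$ reachable in one or two steps have the same $A$-set $B_i$. These sets increase strictly and make up $\mathcal F(x)$. A successor $y$ of height $i$ satisfies $D_i$, so it has successors of exactly the heights below $i$. Thus $A(y)=B_i$ and $\mathcal F(y)=\{B_0,\dots,B_{i-1}\}$. So $\psi$ holds.

*Undefinability in $L_{\mathsf{IMG}}$.* Fix $k$, and let $N$ exceed the number of $k$-types for $\mathsf{IM}$. Define $\mathcal O$ by
$$W=\Delta=\{0,\dots,N\},\qquad r^w=\{(d,e):e<d\},\qquad A^w=\{d:w<d\},$$
with all other symbols empty. Then $\mathcal O\models\psi$.

Choose $w<w'<N$ with $\mathrm{tp}_k(w,N)=\mathrm{tp}_k(w',N)$. Take the disjoint union of $\mathcal O$ and its pullback along the transposition $(w\,w')$. Identify the two copies of the individual $N$. This is a folding that identifies only points of equal $k$-type. By Lemma 3, the resulting interpretation realizes exactly the $k$-types of $\mathcal O$.

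However, $N$ now has both copies of $w+1$ as $R$-successors. Their $A$-sets are $\{0,\dots,w\}$ and $\{0,\dots,w-1,w'\}$, which are incomparable. So $\psi$ fails, and $\psi$ is not determined by the global $k$-type for any $k$.

This completes the proof of Theorem B. ∎

## 8. Consequence for TBoxes

A *Boolean TBox* is a Boolean combination of inclusions $C\sqsubseteq D$, each asserting inclusion in all worlds.

**Corollary.** Let $Y\subseteq\mathsf{IQM}$. Over finite interpretations, Boolean $L_Y$-TBoxes express exactly the $(Y\cup\mathsf G)$-invariant $\mathcal{SL}$-sentences if and only if $\mathsf M\notin Y$.

*Proof.* Boolean TBoxes are invariant. If $\mathsf M\notin Y$, Theorem B shows that an invariant sentence depends only on the global $k$-type, for some $k$. It does not depend on the chosen point, so it depends only on which $k$-types $\theta$ are realized. It is therefore a Boolean combination of the inclusions $\theta\sqsubseteq\bot$.

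If $\mathsf M\in Y$ and $\mathsf Q\notin Y$, the sentence of Section 7.3 is a counterexample. If $\mathsf{MQ}\subseteq Y$, use the universal closure of the formula in Section 7.1. ∎
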